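\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\def\oM{\overline{\mathcal{M}}}
\def\cM{\mathcal{M}}
\def\oJ{\overline{\mathcal{J}}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\DR{\mathsf{DR}}
\def\P{\mathsf{P}}
\def\W{\mathsf{W}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Aut{\mathrm{Aut}}
\def\ch{\mathrm{ch}}
\def\wt{\widetilde}
\def\qed{{\hfill $\Diamond$}\medskip}
\def\proof{\noindent{\em Proof.}\ }

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Pixton's formula without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The double ramification cycle $\DR_g(A)$ is the class on $\oM_{g,n}$
obtained from the virtual class of the space of rubber maps with
ramification data $A$. Janda, Pandharipande, Pixton, and Zvonkine proved
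Pixton's formula for $\DR_g(A)$ by virtual localization for a target with
both an orbifold point and a relative point.

We give a short proof, in the Chow ring and for all $g$ and $A$, which uses
no torus action. The cycle is known to be the pull-back of the zero section
of a compactified Jacobian by the Abel-Jacobi map, and the zero section is
computed by Riemann-Roch for $r$th roots. The Abel-Jacobi map is only
rational. We show by a dimension count that the effect of resolving it is
divisible by $r$, and hence does not affect the constant term in $r$. The required
properties of sums over weightings follow from one telescoping identity.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Double ramification cycles}

Let $\oM_{g,n}$ be the moduli space of stable curves, where
$2g-2+n>0$.\footnote{We work over $\C$, and Chow groups have rational
coefficients.} Fix a vector
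$$A=(a_1,\ldots,a_n)\in\Z^n\,,\qquad \sum_{i=1}^n a_i=0\,.$$
Consider the moduli space of stable maps of genus $g$ to rubber $\PP^1$
whose ramification over $0$ and $\infty$ is prescribed by the positive and
negative entries of $A$, see \cite{GrV}. The push-forward of its virtual
class is the {\em double ramification cycle}
$$\DR_g(A)\in A^g(\oM_{g,n})\,.$$
Over nonsingular curves, the cycle records the condition
$\cO_C(\sum a_ip_i)\cong\cO_C$.

\subsection{Pixton's formula}

\subsubsection{Weightings}

Let $\Gamma$ be a finite graph, possibly disconnected, with first Betti
number $h^1(\Gamma)$. An edge is written as a pair $e=(h,h')$ of half-edges,
and $v(h)$ is the vertex carrying $h$. Legs will {\em not} be counted among
the half-edges.

Given an integer $r\geq 1$ and a $\Z$-valued function $\delta$ on the
vertices, a {\em weighting mod $r$} assigns a number
$w(h)\in\{0,\ldots,r-1\}$ to each half-edge so that
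$$w(h)+w(h')\equiv 0\,,\qquad \sum_{v(h)=v}w(h)\equiv\delta(v)\pmod r$$
for all edges and all vertices. The set of weightings is denoted by
$\W_{\Gamma,r}(\delta)$.

\begin{prop}\label{sums}
Fix $\Gamma$ and a polynomial $Q$ with rational coefficients in $r$ and the
$w(h)$. Let
$$\Phi(r,\delta)=r^{-h^1(\Gamma)}\sum_{w\in\W_{\Gamma,r}(\delta)}Q(r,w)\,.$$
\begin{enumerate}
\item[(i)] The numbers $\Phi(r,\delta)$ have a common denominator,
independent of $r$ and $\delta$.
\item[(ii)] For fixed $\delta$, the function $\Phi(r,\delta)$ agrees with a
polynomial in $r$ for large $r$.
\end{enumerate}
\end{prop}

Proposition \ref{sums} is a version, uniform in $\delta$, of a result of
Pixton \cite[Proposition $3''$]{JPPZ}. We prove it in the Appendix.

\subsubsection{The formula}

For a stable graph $\Gamma$ of genus $g$ with $n$ legs, let
$\xi_\Gamma:\oM_\Gamma\to\oM_{g,n}$ be the gluing map, and let $\delta_A(v)$
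be the sum of the $a_i$ over the legs at $v$. Define $\P_g^{d,r}(A)$ to be
the codimension $d$ part of\footnote{The conventions of \cite{JPPZ}
correspond to $-\delta_A$. Exchanging $w(h)$ and $w(h')$ on every edge passes
from one convention to the other and leaves the summands unchanged.}
\begin{equation}\label{pixton}
e^{\sum_i a_i^2\psi_i}\,\sum_\Gamma\ \sum_{w\in\W_{\Gamma,r}(\delta_A)}
\frac{r^{-h^1(\Gamma)}}{|\Aut(\Gamma)|}\
\xi_{\Gamma*}\prod_{(h,h')}
\frac{1-e^{-w(h)w(h')(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}}\ .
\end{equation}
By Proposition \ref{sums}, the class $\P_g^{d,r}(A)$ is given by a polynomial
in $r$ for large $r$. Let $\P_g^d(A)$ be the constant term of the polynomial.
Our purpose is to give a new proof of the following result, conjectured by
Pixton in 2014.

\begin{theorem}[Janda-Pandharipande-Pixton-Zvonkine \cite{JPPZ}]\label{main}
For all $g\geq0$ and all $A$,
$$\DR_g(A)=2^{-g}\,\P_g^g(A)\ \in A^g(\oM_{g,n})\,.$$
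\end{theorem}

\subsection{Earlier work}

The proof in \cite{JPPZ} interprets \eqref{pixton} on the moduli space of
$r$th roots by means of Chiodo's formula \cite{Chiodo2}. The roots are then
related to rubber maps by virtual localization on the space of stable maps to
an orbifold $\PP^1$ relative to $\infty$. The sums over weightings are treated
by Ehrhart theory, total unimodularity, and a $p$-adic estimate. The extensions
to target varieties \cite{JPPZ2} and to the Picard stack \cite{BHPSS} also
rest on localization.

A second line of work starts from the Jacobian. Holmes \cite{Holmes}, using
results of Marcus and Wise \cite{MW}, identified $\DR_g(A)$ with a pull-back
of the zero section. Dudin \cite{Dudin} and Holmes, Kass, and Pagani
\cite{HKP} expressed the zero section of a compactified Jacobian as a Chern
class. The resulting tautological expressions, studied further in
\cite{Molcho,PRvZ}, do not have the shape of \eqref{pixton}.

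The closest work to ours is that of Chiodo and Holmes \cite{CH}. They
observed that the Chern class formula for the zero section survives the
extraction of $r$th roots. They deduced, without localization, the formula of
\cite{HMPPS} for the {\em logarithmic} double ramification cycle on a blow-up
of $\oM_{g,n}$. For Theorem \ref{main} itself, they rely on localization. The
missing step is a direct proof that the formula on the blow-up pushes forward
to Pixton's formula. We supply the step in Section \ref{sec:push}.

\subsection{Strategy of proof}

A sequence $(x_r)_{r\geq1}$ in a $\Q$-vector space is {\em bounded} if all its
terms lie in one finitely generated subgroup. We write
$$x_r\equiv y_r\qquad\text{if}\qquad (x_r-y_r)/r\ \text{ is bounded}\,.$$
Congruences can be added and are preserved by $\Q$-linear maps which do not
depend upon $r$. Moreover,
\begin{equation}\label{constant}
\text{if $x_r\equiv0$ and $x_r=p(r)$ is polynomial for large $r$, then
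$p(0)=0$}\,.
\end{equation}
Indeed, the elements $p(0)/r=x_r/r-(p(r)-p(0))/r$ for large $r$ lie in a
finitely generated group, which forces $p(0)=0$.

Let $\oJ$ be a compactified Jacobian with universal line bundle $F$ and zero
section $E$, and let
$$\oM_{g,n}\ \stackrel{\rho}{\longleftarrow}\ S\
\stackrel{\sigma}{\longrightarrow}\ \oJ$$
be a resolution of the Abel-Jacobi map. Pixton's class has an analogue
$\P^{d,r}(F)$ on $\oJ$. The proof of Theorem \ref{main} is the chain
$$\DR_g(A)\ =\ \rho_*\sigma^*[E]\ \equiv\ 2^{-g}\rho_*\sigma^*\P^{g,r}(F)
\ \equiv\ 2^{-g}\,\P_g^{g,r}(A)\,.$$

\noindent$\bullet$ The first congruence is proven in Sections \ref{sec:roots}
and \ref{sec:zero}. The ideas there come from \cite{JPPZ} and \cite{CH}
respectively. The proofs are short and are included.

\smallskip
\noindent$\bullet$ The second congruence is the new part. Both sides are
averages over $r$th roots of the $g$th power of a divisor class. On $S$, the
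two classes differ by $r\varphi$ for an integral boundary divisor $\varphi$.
Consider a term of $(r\varphi)^j$ lying over the stratum of a graph $\Gamma$
with $k$ edges. If $j<k$, the term is killed by $\rho_*$. If $j\geq k$, the
term carries a factor $r^j$, while averaging costs only $r^{h^1(\Gamma)}$.
Only reducible curves occur, so $k>h^1(\Gamma)$ and a factor of $r$ remains.
No explicit description of $S$ is needed.

\smallskip
Apart from resolution of singularities and the basic properties of moduli of
roots and of compactified Jacobians, we quote two results: the Riemann-Roch
formula \eqref{grr} and the equality $\DR_g(A)=\rho_*\sigma^*[E]$ of Theorem
\ref{aj}. The latter, which is not needed in \cite{JPPZ}, compares two
definitions of the cycle. Its proof is by deformation theory and involves
neither localization nor Pixton's formula.

\section{Moduli of $r$th roots}\label{sec:roots}

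\subsection{Roots and weightings}\label{setup}

Let $X$ be an irreducible, nonsingular, proper Deligne-Mumford stack. Let
$$\pi:C\to X$$
be a family of connected nodal curves of genus $g$, and let $L$ be a line
bundle on $C$ of total degree $0$ on the fibers. Near a node $e$ of a fiber,
the family has the form $xy=t_e$. We assume the family is {\em transverse}: at
every point of $X$, the functions $t_e$ are part of a system of local
coordinates.

Give every node the stabilizer $\mu_r$, and let
$$\epsilon:X_r\to X$$
be the moduli space of $r$th roots of $L$ on the resulting twisted curves,
with universal root $\cL$. We use the following standard facts, see
\cite{Chiodo} and \cite[Section 1]{JPPZ2}.

\begin{enumerate}
\item[(R1)] $X_r$ is proper and \'etale of degree $r^{2g-1}$ over the root
stack of $X$ obtained by adjoining the $t_e^{1/r}$. Hence $X_r$ is
nonsingular, and $\epsilon$ is proper, flat, and quasi-finite.

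\item[(R2)] The $r$th power of a local section $s$ of $\cL$ is a local
section of $L$ on $C$. Let $x$ be the coordinate on a branch $h$ of a node, and
let $u$ generate $L$ at the node. For a unique $w(h)\in\{0,\ldots,r-1\}$, the
equation $s^r=x^{w(h)}u$ has a local solution. The $w(h)$ form a weighting of
the dual graph $\Gamma$ of the fiber, with $\delta$ the multidegree of $L$.

\item[(R3)] Each such weighting arises from exactly $r^{2g-h^1(\Gamma)}$ of
the $r^{2g}$ roots on the fiber.
\end{enumerate}

By (R2), the weights can be read off from a nearby nonsingular fiber. Along
the vanishing cycle, oriented by $x$,
\begin{equation}\label{monodromy}
u^{1/r}=x^{-w(h)/r}s\quad\text{has monodromy}\quad e^{-2\pi i\,w(h)/r}\,.
\end{equation}

The {\em average} of a class $\gamma\in A^*(X_r)$ is
$$\langle\gamma\rangle=r^{1-2g}\,\epsilon_*\gamma\ \in A^*(X)\,.$$

\subsection{Boundary strata}

Let $X^{(k)}$ parameterize fibers of $\pi$ together with $k$ distinct ordered
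nodes and a choice of branch at each. By transversality, $X^{(k)}$ is
nonsingular of dimension $\dim X-k$, and the map $\xi:X^{(k)}\to X$ is finite
and unramified. A {\em stratum} is a connected component $Y$ of some $X^{(k)}$.
The general curve over $Y$ has a dual graph $\Gamma_Y$ with $k$ edges.

The weights at the $k$ chosen nodes split $Y\times_XX_r$ into open and closed
substacks $Y_w$, indexed by the weightings of $\Gamma_Y$. Given a class
$f(w)\in A^*(Y)$ for each $w$, pull $f(w)$ back to $Y_w$, push forward to
$X_r$, and sum over $w$. We denote the result by
$$[Y,f]\in A^*(X_r)\,,$$
and extend the notation additively to unions of strata. By (R3),
\begin{equation}\label{average}
\big\langle[Y,f]\big\rangle=\xi_*\Big(r^{-h^1(\Gamma_Y)}\sum_wf(w)\Big)\,.
\end{equation}
Since $\epsilon$ is flat, the usual excess intersection rule for strata
\cite[Appendix]{GP} gives
\begin{equation}\label{product}
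[Y,f]\cdot[Y',f']=\sum_{Y''}\Big[Y'',\ f\,f'\prod(-\psi_h-\psi_{h'})\Big]\,.
\end{equation}
The sum is over the components $Y''$ of $Y\times_XY'$, each of which is a
stratum, and the product is over the nodes chosen in both $Y$ and $Y'$.

A {\em polynomial class} is a sequence of classes on the spaces $X_r$ given by
a finite sum of terms $[Y,Q\beta]$, where $Q$ is a fixed polynomial in $r$ and
the weights, and $Y$ and $\beta\in A^*(Y)$ do not depend upon $r$. By
\eqref{product}, the polynomial classes form a $\Q[r]$-algebra. The algebra
contains $\epsilon^*A^*(X)$.

\begin{lemma}\label{bounded}
Let $\gamma$ be a polynomial class, $Y$ a stratum, and $\beta\in A^*(Y)$. For
each $r$, let $f_r$ be an arbitrary $\Z$-valued function on the weightings of
$\Gamma_Y$. Then the sequence
$$r^{h^1(\Gamma_Y)}\,\big\langle\gamma\cdot[Y,f_r\beta]\big\rangle$$
is bounded. In particular, taking $Y=X$, the sequence $\langle\gamma\rangle$ is
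bounded.
\end{lemma}

\proof We may assume $\gamma=[Y',Q\beta']$ with $Q$ a monomial. By
\eqref{average} and \eqref{product}, the sequence is a combination of finitely
many fixed classes, one for each $Y''$, with coefficients
$$\sum_wf_r(w)\cdot r^{h^1(\Gamma_Y)-h^1(\Gamma_{Y''})}
\sum_{w''\text{ extending }w}Q(r,w'')\,.$$
Let $\Gamma^\circ$ be obtained from $\Gamma_{Y''}$ by deleting the edges of
$\Gamma_Y$. Contracting the components of $\Gamma^\circ$ in $\Gamma_{Y''}$
gives $\Gamma_Y$, so
$$h^1(\Gamma^\circ)=h^1(\Gamma_{Y''})-h^1(\Gamma_Y)\,.$$
The extensions of $w$ are the weightings of $\Gamma^\circ$ for a function
$\delta$ depending upon $w$. On these, $Q$ is an integer times a fixed monomial
in the weights of $\Gamma^\circ$. By Proposition \ref{sums}(i) for
$\Gamma^\circ$, the coefficients have a common denominator. \qed

\subsection{Pixton's class as an average}\label{asaverage}

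Let $\Delta$ be the Cartier divisor on $X_r$ with local equation
$\prod_e t_e^{w(h)w(h')}$. Its class is $\frac12[X^{(1)},w(h)w(h')]$. Define
$$\Theta=\Delta-\epsilon^*\pi_*\big(c_1(L)^2\big)\,,\qquad
\P^{d,r}(L)=\frac1{d!}\,\big\langle\Theta^d\big\rangle\ \in A^d(X)\,.$$
The class $\Theta$ is polynomial. Rule \eqref{product} yields
$$e^{\Delta}=\sum_{k\geq0}\frac1{2^kk!}\Bigg[X^{(k)},\ \prod_{(h,h')}
\frac{1-e^{-w(h)w(h')(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}}\Bigg]\,.$$

Take $X=\oM_{g,n}$. Let $L_A$ be the line bundle $\cO(\sum a_ip_i)$, tensored
(if $n\geq1$) by a line bundle from the base so as to be trivial along $p_1$.
Since the fiber degree is $0$, the normalization does not affect the equality
$$\pi_*\big(c_1(L_A)^2\big)=-\sum_ia_i^2\psi_i\,.$$
For each stable graph $\Gamma$ with $k$ edges, $X^{(k)}$ contains
$2^kk!/|\Aut(\Gamma)|$ copies of $\oM_\Gamma$. By \eqref{average}, the average
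of $e^\Theta$ is therefore \eqref{pixton}:
\begin{equation}\label{same}
\P^{d,r}(L_A)=\P_g^{d,r}(A)\,.
\end{equation}

\subsection{Riemann-Roch modulo $r$}

We return to a general transverse family. Let $B_p(x)$ be the Bernoulli
polynomials, and let $K=c_1(\omega_\pi)$. For $m\geq1$,
Grothendieck-Riemann-Roch gives
\begin{multline}\label{grr}
r^{m+1}\,\ch_m(R\pi_*\cL)=
\sum_{p+q=m+1}\frac{r^pB_p(0)}{p!\,q!}\,\epsilon^*\pi_*\big(K^pc_1(L)^q\big)\\
+\frac12\sum_{\substack{p+q=m+1\\ p\geq2}}
\Bigg[X^{(1)},\ \frac{r^pB_p(w(h)/r)}{p!\,q!}\ c_1(L)^q\
\frac{\psi_h^{p-1}-(-\psi_{h'})^{p-1}}{\psi_h+\psi_{h'}}\Bigg]\,,
\end{multline}
where $c_1(L)$ is restricted to the node in the second line. The calculation
is Chiodo's \cite{Chiodo2}. It was extended to arbitrary $L$ in
\cite[Section 2]{JPPZ2}, and the form above is \cite[Main Theorem 3]{CH}.

\begin{prop}\label{leading}
For every $d$, we have
$\ \big\langle r^{2d}\,c_d(-R\pi_*\cL)\big\rangle\equiv2^{-d}\,\P^{d,r}(L)$.
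\end{prop}

\proof We argue as in \cite[Proposition 5]{JPPZ}. Start from
$$\sum_{d\geq0}r^{2d}c_d(-R\pi_*\cL)
=\exp\Big(\sum_{m\geq1}(-1)^m(m-1)!\ r^{2m}\,\ch_m(R\pi_*\cL)\Big)\,.$$
The right side of \eqref{grr} is a polynomial class. For $m\geq2$ we have
$2m>m+1$, so the $m$th term of the exponent is $r$ times a polynomial class.
Since
$$r^2B_2(w(h)/r)=-w(h)w(h')+r^2/6\,,$$
the term $m=1$ is $\Theta/2$ plus $r$ times a polynomial class. Hence
$$r^{2d}c_d(-R\pi_*\cL)=\frac{\Theta^d}{2^d\,d!}+r\gamma$$
for a polynomial class $\gamma$, and $\langle\gamma\rangle$ is bounded by Lemma
\ref{bounded}. \qed

\section{The zero section}\label{sec:zero}

\subsection{The compactified Jacobian}

We assume $A\neq0$ until Section \ref{final}. In particular, $n\geq1$.

Choose a nondegenerate stability parameter $\theta$ of degree $0$ in the sense
of Kass and Pagani \cite{KP}, so small that $|\theta(C')|<\frac12$ for every
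subcurve $C'$ of every stable curve. Let
$$\oJ\to\oM_{g,n}$$
be the associated compactified Jacobian (for $g=0$, we have $\oJ=\oM_{0,n}$).
It is a nonsingular proper Deligne-Mumford stack. The line bundles of
multidegree $0$ form a dense open substack, which contains the zero section $E$.

By \cite{EP}, see also \cite[Section 1.6]{HMPPS}, the stack $\oJ$ parameterizes
pairs $(\wt C,F)$. The curve $\wt C$ is obtained from a stable curve by
inserting a $\PP^1$ at some of the nodes. The line bundle $F$ has total degree
$0$, has degree $1$ on each inserted $\PP^1$, is trivialized at $p_1$, and is
$\theta$-stable. Stability is an open condition and line bundles on curves are
unobstructed, so the universal family $\wt C\to\oJ$ is transverse.

We need just one consequence of stability. If a nonempty proper subcurve
$C'\subset\wt C$ meets its complement in $k$ nodes, then
\begin{equation}\label{stability}
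\deg F|_{C'}\ \leq\ \theta(C')+\frac k2\ <\ k\,.
\end{equation}

\subsection{The Abel-Jacobi map}

The line bundle $L_A$ defines a section of $\oJ$ over the open set of
irreducible curves. Let $\Sigma\subset\oJ$ be the closure of the image. By
resolution of singularities, there is a nonsingular stack $S$, proper and
birational over $\Sigma$, with maps
$$\oM_{g,n}\ \stackrel{\rho}{\longleftarrow}\ S\
\stackrel{\sigma}{\longrightarrow}\ \oJ\,,$$
such that $\rho$ is an isomorphism over $\cM_{g,n}$ and
$S\setminus\cM_{g,n}$ is a union of nonsingular irreducible divisors $D_i$.
We fix one such $S$, independent of $r$.

\begin{theorem}[Holmes \cite{Holmes}, Holmes-Kass-Pagani \cite{HKP}]\label{aj}
The push-forward of $[\Sigma]\cdot[E]$ to $\oM_{g,n}$ is $\DR_g(A)$.
Equivalently,
$$\DR_g(A)=\rho_*\sigma^*[E]\,.$$
\end{theorem}

The statement combines \cite[Theorem 1.3]{Holmes} with
\cite[Theorem 5 and Corollary 10]{HKP}; see also \cite[Remark 13]{HKP}. In
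genus $0$, both sides are the fundamental class.

\subsection{The class of the zero section}

Apply Section \ref{sec:roots} to $X=\oJ$ and the line bundle $F$. Let $\cF$ be
the universal root over $\oJ_r$. The following result is due to Chiodo and
Holmes \cite{CH}, and to \cite{Dudin,HKP} for $r=1$.

\begin{prop}\label{zero}
For every $r\geq1$, the class
$\big\langle r^{2d}\,c_d(-R\pi_*\cF)\big\rangle$ equals $[E]$ for $d=g$ and
vanishes for $d>g$.
\end{prop}

\proof We claim that a nonzero section $s$ of $\cF$ on a fiber vanishes
nowhere. Let $C'$ be the union of the components on which the section $s^r$ of
$F$ is not identically zero. If $C'\neq\wt C$, then $s^r|_{C'}$ vanishes at all
the nodes joining $C'$ to its complement, contradicting \eqref{stability}. So
$C'=\wt C$. Since $F$ has total degree $0$, the section $s^r$ has no zeros.

Hence $\cF(-p_1)$ has no nonzero sections on any fiber. Therefore
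$$\cV=R^1\pi_*\cF(-p_1)$$
is a vector bundle of rank $g$, compatible with base change, and $R\pi_*\cF$ is
represented by the connecting map
\begin{equation}\label{connecting}
\cF|_{p_1}\to\cV\,.
\end{equation}
The $r$th power of $\cF|_{p_1}$ is trivial, so $c(-R\pi_*\cF)=c(\cV)$. The
vanishing for $d>g$ follows.

Let $Z$ be the zero scheme of \eqref{connecting}. A morphism $B\to\oJ_r$ factors
through $Z$ exactly when, locally on $B$, a generator of $\cF|_{p_1}$ extends to
a section of $\cF$. By the claim, this happens exactly when $\cF$ is trivial
locally on $B$. So $Z$ is the stack of trivial roots of the trivial bundle, a
$\mu_r$-gerbe over the root stack of $E\cong\oM_{g,n}$. It is nonsingular of
codimension $g$ and has degree $1/r$ over $E$. We conclude that $c_g(\cV)=[Z]$
and
$$\big\langle r^{2g}c_g(\cV)\big\rangle=r\,\epsilon_*[Z]=[E]\,,$$
as required. \qed

\section{Push-forward analysis}\label{sec:push}

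\subsection{Overview}

Over $S$, we have two families of curves with line bundles: $(C,L_A)$, pulled
back by $\rho$, and $(\wt C,F)$, pulled back by $\sigma$. They agree over
$\cM_{g,n}$. Their Pixton classes need not be congruent on $S$, but they become
congruent after push-forward.

\begin{prop}\label{push}
For every $d$, we have $\ \rho_*\sigma^*\,\P^{d,r}(F)\equiv\P^{d,r}(L_A)$.
\end{prop}

Write $M=\oM_{g,n}$, and let $M_r$ be the space of $r$th roots of $L_A$. The
classes of Section \ref{asaverage} are denoted by $\Delta,\Theta$ on $M_r$ and
by $\wt\Delta,\wt\Theta$ on $\oJ_r$. We use the same letters for their
pull-backs. Let
$$\epsilon:T=S\times_MM_r\to S\,.$$

\subsection{Comparison on the resolution}

\begin{lemma}\label{twist}
For each $r$, there are locally constant functions
$\varphi_i:\epsilon^{-1}(D_i)\to\Z$ with the following properties.
\begin{enumerate}
\item[(i)] Over a given point of $D_i$, the value of $\varphi_i$ depends only
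upon the weighting of the root.
\item[(ii)] If the general stable curve over $D_i$ is irreducible, then
$\varphi_i=0$.
\item[(iii)] The Cartier divisor $\varphi=\sum_i\varphi_i\cdot\epsilon^*D_i$ on
$T$ satisfies
$$\sigma^*\big\langle\wt\Theta^d\big\rangle
=r^{1-2g}\,\epsilon_*\big((\Theta+r\varphi)^d\cap[T]\big)\,.$$
\end{enumerate}
\end{lemma}

\proof {\em Step 1. The twist.} Pull $L_A$ back along the stabilization
$\wt C\to C$. The total space $\wt C$ is normal, and the isomorphism over
$\cM_{g,n}$ gives
$$F=L_A(V)$$
for a Cartier divisor $V$ on $\wt C$ supported over $\bigcup D_i$.

We work near a general point of $D_i=\{t=0\}$. Let $\wt\Gamma$ be the dual graph
of the fiber of $\wt C$, let $\delta$ be the multidegree of $L_A$, and let
$\alpha(v)\in\Z$ be the multiplicity of $V$ along the component $v$. At a node
$e=(h,h')$, the family has the form $xy=t^{\ell_e}$, with $x$ the coordinate on
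the branch $h$. Being Cartier, $V$ has local equation
$t^{\alpha(v(h))}x^{\tau(h)}$ for an {\em integer} $\tau(h)$, and
\begin{equation}\label{slope}
\alpha(v(h'))-\alpha(v(h))=\ell_e\,\tau(h)\,.
\end{equation}
The degree of $\cO(V)$ on the component $v$ is $\sum_{v(h)=v}\tau(h)$. Pushing
forward the class $V\cdot(2c_1(L_A)+V)$, we find
\begin{gather*}
\pi_*\big(c_1(F)^2\big)-\pi_*\big(c_1(L_A)^2\big)=\sum_ib_iD_i\,,\\
b_i=\sum_v\alpha(v)\Big(2\delta(v)+\sum_{v(h)=v}\tau(h)\Big)\,.
\end{gather*}

\noindent{\em Step 2. The functions $\varphi_i$.} Let $w$ be the weighting of a
root of $L_A$ on the stable fiber. We view $w$ as an element of
$\W_{\wt\Gamma,r}(\delta)$: when an edge is divided in two by an inserted
$\PP^1$, both parts inherit its ordered pair of weights. The exponent $\ell_e$
of a divided edge is the sum of those of its parts, so
$\sum_e\ell_ew(h)w(h')$ has the same value on the two graphs.

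Let $\wt w(h)\in\{0,\ldots,r-1\}$ be the residue of $w(h)+\tau(h)$. Substitute
$\sum_{v(h)=v}w(h)$ for $\delta(v)$ in $b_i$, and collect the terms by edges
using \eqref{slope}. We obtain congruences of integers modulo $r$:
\begin{align*}
b_i&\equiv-\sum_e\ell_e\,\tau(h)\big(2w(h)+\tau(h)\big)\\
&\equiv\sum_e\ell_e\big(w(h)^2-\wt w(h)^2\big)
\ \equiv\ \sum_e\ell_e\big(\wt w(h)\wt w(h')-w(h)w(h')\big)\,.
\end{align*}
We can therefore define an integer $\varphi_i$ by
\begin{equation}\label{defphi}
r\varphi_i=\sum_e\ell_e\big(\wt w(h)\wt w(h')-w(h)w(h')\big)-b_i\,.
\end{equation}
The definition involves no choices. It depends upon the root only through its
weights at the nodes of $C$ whose parameters $t_e$ vanish along $D_i$. Since
$D_i$ is nonsingular, these nodes form a finite \'etale cover of $D_i$, and the
weights at them are locally constant. Hence $\varphi_i$ extends to a locally
constant function on all of $\epsilon^{-1}(D_i)$ which satisfies (i).

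Over irreducible curves, the Abel-Jacobi map is a morphism and $\wt C=C$. Under
the hypothesis of (ii), the graph $\wt\Gamma$ thus has a single vertex. Then
$\tau$, $\delta$, and $b_i$ vanish, and so does $\varphi_i$.

\medskip
\noindent{\em Step 3. Comparison of the roots.} The stacks $T$ and
$\wt T=S\times_{\oJ}\oJ_r$ are flat over $S$. They share a dense nonsingular
open set $U$, the space of roots over $\cM_{g,n}$. Let $N$ be the normalization
of $T\times_S\wt T$ in $U$. Then $N$ is proper and birational over both $T$ and
$\wt T$, and is quasi-finite over $S$. In particular, every prime divisor in
$N\setminus U$ dominates some $D_i$.

At a general point of such a divisor, we have a root of $L_A$, with weighting
$w$, and a root of $F$. The two roots coincide on the nearby nonsingular
fibers. If $u$ generates $L_A$ near a node of $C$, then
$t^{-\alpha(v(h))}x^{-\tau(h)}u$ generates $F$ at a node $(h,h')$ of $\wt C$
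lying over it. The two nodes have the same vanishing cycle. By
\eqref{monodromy}, the root of $F$ has weighting $\wt w$.

Hence, by \eqref{defphi}, the equality of Cartier divisors
$$\wt\Delta-\Delta-\sum_ib_i\,\epsilon^*D_i=r\varphi$$
holds on $N$ in codimension $1$. Since $N$ is normal, it holds everywhere. By
Step 1, we have $\wt\Theta=\Theta+r\varphi$ on $N$. Take $d$th powers and push
forward to $S$, through $\wt T$ on the left and through $T$ on the right. Since
$\oJ_r\to\oJ$ is flat and proper, the left side gives
$r^{2g-1}\sigma^*\langle\wt\Theta^d\rangle$, and (iii) follows. \qed

\subsection{The dimension count}

We now prove Proposition \ref{push}. Let $\rho_r:T\to M_r$ be the projection,
which is proper and birational. By Lemma \ref{twist}(iii) and the projection
formula,
\begin{equation}\label{expand}
\rho_*\sigma^*\big\langle\wt\Theta^d\big\rangle-\big\langle\Theta^d\big\rangle
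=\sum_{j=1}^d\binom dj\,r^j\,
\Big\langle\Theta^{d-j}\cdot\rho_{r*}\big(\varphi^j\cap[T]\big)\Big\rangle\,.
\end{equation}
We must show that each summand is congruent to $0$.

Fix $j\geq1$. Represent each product $D_{i_1}\cdots D_{i_j}$ by a cycle supported
on $D_{i_1}\cap\ldots\cap D_{i_j}$. Then $\varphi^j\cap[T]$ is a finite linear
combination of cycles
$$f_r\cdot\epsilon^*[Z]\,,\qquad f_r=\varphi_{i_1}\cdots\varphi_{i_j}\,,$$
where $Z\subset D_{i_1}\cap\ldots\cap D_{i_j}$ is an integral closed substack of
codimension $j$ in $S$. Neither the substacks $Z$ nor the coefficients of the
combination depend upon $r$.

Let $\Gamma$ be the dual graph of the general stable curve over $Z$, and let $k$
be the number of edges. If $\Gamma$ has one vertex, the general curves over
$D_{i_1},\ldots,D_{i_j}$ are also irreducible, and $f_r=0$ by Lemma
\ref{twist}(ii). We may therefore assume that $\Gamma$ has at least two
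vertices, so
\begin{equation}\label{reducible}
h^1(\Gamma)<k\,.
\end{equation}

Choose an integral component $Z'$ of $Z\times_MM^{(k)}$ which dominates $Z$. It
is finite over $Z$ and maps to a stratum $Y\subset M^{(k)}$ with
$\Gamma_Y=\Gamma$. Let $\beta$ be the push-forward of $[Z']/\deg(Z'/Z)$ to $Y$.
Comparing dimensions, we see that
$$\beta\in A^{j-k}(Y)\,.$$
Every connected component of $Z'\times_YY_w$ surjects onto $Z'$, since $Y_w\to Y$
is flat and proper. By Lemma \ref{twist}(i) at a general point of $Z'$, the
locally constant function $f_r$ takes a single value $f_r(w)\in\Z$ on
$Z'\times_YY_w$. Flat pull-back commutes with proper push-forward, so
$$\rho_{r*}\big(f_r\cdot\epsilon^*[Z]\big)=[Y,f_r\beta]\,.$$
There are two cases.
\begin{enumerate}
\item[$\bullet$] If $j<k$, then $\beta=0$.
\item[$\bullet$] If $j\geq k$, then by Lemma \ref{bounded} the sequence
$r^j\big\langle\Theta^{d-j}\cdot[Y,f_r\beta]\big\rangle$ is
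$r^{j-h^1(\Gamma)}$ times a bounded sequence. The exponent is positive by
\eqref{reducible}.
\end{enumerate}
In both cases, the contribution to \eqref{expand} is congruent to $0$.
Proposition \ref{push} follows upon division by $d!$. \qed

\subsection{Conclusion of the proof}\label{final}

Let $A\neq0$. Applying in turn Theorem \ref{aj}, Proposition \ref{zero},
Proposition \ref{leading}, and Proposition \ref{push}, we obtain
\begin{align*}
\DR_g(A)=\rho_*\sigma^*[E]
&=\rho_*\sigma^*\big\langle r^{2g}c_g(-R\pi_*\cF)\big\rangle\\
&\equiv2^{-g}\rho_*\sigma^*\,\P^{g,r}(F)\ \equiv\ 2^{-g}\,\P^{g,r}(L_A)\,.
\end{align*}

Let $A=0$, where $n=0$ is allowed. No Jacobian is needed. The space of rubber
maps of degree $0$ is $\oM_{g,n}$, with obstruction bundle the dual
$\mathbb{E}^\vee$ of the Hodge bundle, so $\DR_g(A)=c_g(\mathbb{E}^\vee)$. A root
of $L_A=\cO$ with a nonzero section $s$ is trivial, because $s^r$ is a nonzero
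constant. By (R1), the trivial roots form an open and closed substack of $M_r$
of degree $1/r$ over $M$. There, $c(-R\pi_*\cL)=c(\mathbb{E}^\vee)$. On the
complement, $-R\pi_*\cL$ is the class of a vector bundle of rank $g-1$. By
Proposition \ref{leading},
$$\DR_g(A)=\big\langle r^{2g}c_g(-R\pi_*\cL)\big\rangle
\equiv2^{-g}\,\P^{g,r}(L_A)\,.$$

By \eqref{same}, we have $\DR_g(A)\equiv2^{-g}\,\P_g^{g,r}(A)$ for every $A$. The
right side is polynomial for large $r$, so \eqref{constant} gives
$$\DR_g(A)=2^{-g}\,\P_g^g(A)\,.$$
Theorem \ref{main} is proven. \qed

\section{Two further consequences}

\subsection{Pixton's relations}

Let $d>g$. The class $\langle r^{2d}c_d\rangle$ vanishes in both cases of Section
\ref{final}. The same congruences therefore give $\P_g^{d,r}(A)\equiv0$, and we
recover the theorem of Clader and Janda \cite{CJ}:
$$\P_g^d(A)=0\qquad\text{for }d>g\,.$$

\subsection{Twisted cycles}

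Let $g,n\geq1$ and $\sum a_i=k(2g-2+n)$ for an integer $k$. Replace
$\cO(\sum a_ip_i)$ by $\omega_{\log}^{-k}(\sum a_ip_i)$ in the definition of
$L_A$. Then
$$-\pi_*\big(c_1(L_A)^2\big)=-k^2\kappa_1+\sum_ia_i^2\psi_i\,,$$
and $\P^{d,r}(L_A)$ is Pixton's $k$-twisted class of \cite[Section 1.1]{JPPZ}.
By \cite{HKP}, the class $\rho_*\sigma^*[E]$ is the twisted double ramification
cycle defined by Holmes. Propositions \ref{leading}, \ref{zero}, and \ref{push}
make no use of the particular form of $L_A$. We thus also obtain Pixton's
formula for the twisted cycle, first proven in \cite{BHPSS}.

\section*{Appendix: Sums over weightings}

We prove Proposition \ref{sums}. Related calculations, aimed at polynomiality in
$A$, include Zagier's spanning tree formula \cite{PixNotes} and the recursive
approach of Spelier \cite{Spelier}.

Call a function of $(r,\delta)$ {\em good} if it has properties (i) and (ii) of
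the Proposition. Good functions form a $\Q[r]$-module which is stable under
translations of $\delta$. We prove that $\Phi$ is good, for all $Q$, by induction
on the number of edges of $\Gamma$.

\medskip
\noindent{\bf A.1 Forests.} If $h^1(\Gamma)=0$, property (i) is clear. Fix
$\delta$. If the sum of $\delta$ over some component of $\Gamma$ is nonzero,
there are no weightings for large $r$. Otherwise, the edge and vertex conditions,
read as equalities, have a unique integer solution $b$. For large $r$, the only
weighting is given by $w(h)=b(h)$ for $b(h)\geq0$ and $w(h)=b(h)+r$ for
$b(h)<0$. Property (ii) follows.

\medskip
\noindent{\bf A.2 Graphs with a cycle.} Let $e_1,\ldots,e_k$ be a cycle in
$\Gamma$, possibly a loop. Orient all edges $e=(h,h')$ of $\Gamma$ so that the
cycle is directed. Write $w_e=w(h)$, and let $\partial e$ be the function
$1_{v(h)}-1_{v(h')}$ on the vertices. We have
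$$w(h')=r-w_e-r\cdot1_{w_e=0}\,.$$
The weightings with $w_e=0$ are the weightings of $\Gamma\setminus e$, and
$h^1(\Gamma\setminus e)\geq h^1(\Gamma)-1$. By induction, replacing a factor
$w(h')$ in a monomial of $Q$ by $r-w_e$ changes $\Phi$ by a good function. We may
thus assume that $Q$ is a monomial in the $w_e$. In other words, we must show
that all coefficients of $r^{-h^1(\Gamma)}G_\Gamma(\delta)$ are good, where
$$G_\Gamma(\delta)=\sum_{w\in\W_{\Gamma,r}(\delta)}\exp\Big(\sum_ew_ez_e\Big)$$
is a formal series in variables $z_e$.

Increasing $w_e$ by $1$ moves its range from $\{0,\ldots,r-1\}$ to
$\{1,\ldots,r\}$. Hence
$$\exp(z_e)\,G_\Gamma(\delta)=G_\Gamma(\delta+\partial e)
+\big(\exp(rz_e)-1\big)\,G_{\Gamma\setminus e}(\delta+\partial e)\,.$$
Apply the identity to $e_1,\ldots,e_k$ in turn. Put $z_j=z_{e_j}$,
$z=z_1+\ldots+z_k$, and $\delta_j=\delta+\partial e_1+\ldots+\partial e_j$.
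Since $\delta_k=\delta$ and $h^1(\Gamma\setminus e_j)=h^1(\Gamma)-1$, we obtain
$$\big(\exp(z)-1\big)\,\frac{G_\Gamma(\delta)}{r^{h^1(\Gamma)}}
=\sum_{j=1}^k\exp(z_{j+1}+\ldots+z_k)\cdot\frac{\exp(rz_j)-1}{r}\cdot
\frac{G_{\Gamma\setminus e_j}(\delta_j)}{r^{h^1(\Gamma\setminus e_j)}}\,.$$
The series $(\exp(rz_j)-1)/r$ has coefficients in $\Q[r]$. By induction, the
right side has good coefficients. Multiplying by the power series
$z/(\exp(z)-1)$, we see that $z\cdot r^{-h^1(\Gamma)}G_\Gamma(\delta)$ has good
coefficients.

Multiplication by $z$ is an injective $\Q$-linear map on the forms of each
degree, so it has a left inverse. Every coefficient of
$r^{-h^1(\Gamma)}G_\Gamma(\delta)$ is therefore a finite $\Q$-linear combination
of good functions, and is good. \qed

\end{document}
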